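# The uniaxial limit of the Qian–Sheng model for ill-prepared data and arbitrary inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the inertial Qian–Sheng model converges to the Ericksen–Leslie model on every time interval on which the limit is regular. The elastic parameter ε and the inertia J are independent. The initial data need only converge and have bounded H² energy. In particular they may carry fast oscillations whose energy is of order one. The rate is √ε in general and ε under a mild preparation, and both rates are sharp. We also determine the evolution of the energy of the oscillations.

## 1. Introduction

### 1.1 The two models

We work on ℝ³ and write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the L² norm and inner product. Let $\mathbb S$ be the space of symmetric traceless 3×3 matrices. We use $(\nabla v)_{ij}=\partial_jv_i$, $(\operatorname{div}\sigma)_i=\partial_j\sigma_{ij}$ and $\dot X=d_tX=(\partial_t+v\cdot\nabla)X$. The Leray projector is $\mathbb P$.

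For $a\ge0$ and $b,c>0$, the bulk energy is
$$f(Q)=-\tfrac a2|Q|^2-\tfrac b3\operatorname{tr}Q^3+\tfrac c4|Q|^4+\text{const},\qquad \min_{\mathbb S}f=0 .$$
Its gradient in $\mathbb S$ is $f'$, and its set of minimizers is
$$\mathcal M=\{s(n\otimes n-\tfrac13\mathrm{Id}):|n|=1\},\qquad s=\frac{b+\sqrt{b^2+24ac}}{4c}.$$
The elastic operator $\mathcal L$ on $\mathbb S$-valued fields is defined by
$$\langle\mathcal LQ,X\rangle=\mathcal B(\nabla Q,\nabla X)=\int L_1Q_{ij,k}X_{ij,k}+L_2Q_{ij,j}X_{ik,k}+L_3Q_{ij,k}X_{ik,j}.$$
We assume $L_1>0$ and $L_1+L_2+L_3>0$, so that $\mathcal B(\nabla X,\nabla X)\simeq\|\nabla X\|^2$. Let $\sigma(\nabla Q)$ be the associated distortion stress. We use only that it is quadratic in $\nabla Q$ with constant coefficients.

Let $A=D+\Omega$ be a traceless matrix, split into symmetric and skew parts. For $X\in\mathbb S$ put $\mathcal N=X-[\Omega,Q]$ and
$$\Gamma_Q(A,X)=\mu_1\mathcal N+\tfrac{\mu_2}2D,$$
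$$\Sigma_Q(A,X)=\beta_1(Q:D)Q+\beta_4D+\beta_5DQ+\beta_6QD+\beta_7(DQ^2+Q^2D)+\tfrac{\mu_2}2\mathcal N+\mu_1[Q,\mathcal N].$$
The **Qian–Sheng system** [QS], with parameters $\varepsilon,J>0$, is
$$J\dot P+\Gamma_Q(\nabla v,P)+\mathcal LQ+\varepsilon^{-1}f'(Q)=0,\qquad P=\dot Q,\tag{1.1}$$
$$\partial_tv=\mathbb P\operatorname{div}\big(\Sigma_Q(\nabla v,P)+\sigma(\nabla Q)-v\otimes v\big),\qquad\operatorname{div}v=0.\tag{1.2}$$

We assume Parodi's relation $\beta_6-\beta_5=\mu_2$. Then $\Sigma_Q(A,X):A+\Gamma_Q(A,X):X$ equals
$$\beta_1(Q:D)^2+\beta_4|D|^2+(\beta_5+\beta_6)DQ:D+2\beta_7|DQ|^2+\mu_2D:\mathcal N+\mu_1|\mathcal N|^2 .$$
Our only other assumption on the viscosities is:

**(H)** For $Q\in\mathcal M$, this quadratic form in $(D,\mathcal N)\in\mathbb S\times\mathbb S$ is positive definite.

In particular $\mu_1>0$. The coefficient conditions of [LW, LWZ] imply (H). Unlike those conditions, (H) allows $\beta_7=0$ together with $\beta_5+\beta_6\ne0$.

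Define the force and the angular momentum by
$$F=-\mathcal LQ-\Gamma_Q(\nabla v,0),\qquad m=[Q,P].$$
Since $f'(Q)$ commutes with $Q$, equation (1.1) gives
$$J\dot P+\mu_1P+\varepsilon^{-1}f'(Q)=F,\qquad J\dot m+\mu_1m=[Q,F].\tag{1.3}$$

The **Ericksen–Leslie system** with inertia $\bar J\ge0$ consists of (1.2) for $(\bar Q,\bar v)$, together with
$$\bar Q\in\mathcal M,\qquad \bar J\,\bar d_t\bar m+\mu_1\bar m=[\bar Q,\bar F].\tag{1.4}$$
Here $\bar d_t=\partial_t+\bar v\cdot\nabla$ and $\bar P=\bar d_t\bar Q$, and $\bar m,\bar F$ are defined as above. For $\bar Q=s(n\otimes n-\frac13\mathrm{Id})$ this is the usual director system, with moment of inertia $2s^2\bar J$ and the Leslie and Frank coefficients of [LWZ]. The computation is in [LW, §2.2].

### 1.2 Known results

Li and Wang [LW] justified the limit $\varepsilon\to0$ for fixed $J\ll\mu_1$. To my knowledge, the best result is that of Li, Wang and Zeng [LWZ]. They removed this restriction and proved that a Hilbert expansion is valid on $[0,T]$ under three hypotheses:

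1. $J=J_0\varepsilon^j$ for a fixed integer $j\ge0$.
2. The limit solution has $H^{20}$ regularity.
3. The initial data agree with the Hilbert expansion up to $O(\varepsilon^3)$ in $H^3\times H^2$, with further conditions on $\partial_tQ$ and on the normal part of the remainder.

In general the third hypothesis excludes even the initial data of the limit solution itself.

For the parabolic co-rotational Beris–Edwards system, Feng, Hong and Mei [FHM] proved convergence up to the maximal existence time without an expansion, for uniaxial data. Luo and Ma [LM] treated $J\to0$ in the Qian–Sheng model at fixed ε, for small data and with an initial layer.

### 1.3 The new result

Fix a small closed tubular neighbourhood $\mathcal U=\{\operatorname{dist}(\cdot,\mathcal M)\le r_0\}$, with nearest-point projection $\pi$. For $Q\in\mathcal U$ let $S=S(Q)=Q-\pi(Q)$. Let $\Pi$ and $\Pi^\perp$ be the projections onto the tangent and normal spaces of $\mathcal M$ at $\pi(Q)$. Set
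$$E_k=\|v\|_{H^k}^2+J\|P\|_{H^k}^2+\|\nabla Q\|_{H^k}^2+\varepsilon^{-1}\|S\|_{H^k}^2,\qquad \mathcal F_k=\|\nabla v\|_{H^k}^2+\|P\|_{H^k}^2 .$$
Thus $E_0$ is comparable to the physical energy. A *strong solution* on $[0,T]$ is a solution with $Q\in\mathcal U$ and $\sup E_2+\int_0^T\mathcal F_2<\infty$.

For initial data $(Q_0,P_0,v_0)$ with $Q_0\in\mathcal U$ and $\operatorname{div}v_0=0$, define
$$\delta_0=|J-\bar J|+\|Q_0-\bar Q(0)\|_{H^1}+\|v_0-\bar v(0)\|+\sqrt J\,\min\{1,\|m(0)-\bar m(0)\|\}.$$
We measure the error by
$$\mathrm{Err}(T)=\sup_{[0,T]}\big(\|Q-\bar Q\|_{H^1}+\|v-\bar v\|+\|Jm-\bar J\bar m\|\big)+\|\nabla(v-\bar v)\|_{L^2(0,T;L^2)}.$$

**Theorem 1.** *Let $\bar J\ge0$ and $T<\infty$. Let $(\bar Q,\bar v)$ solve the Ericksen–Leslie system on $[0,T]$, with*
$$\bar v,\ \nabla\bar Q\in L^\infty(0,T;H^3),\qquad\partial_t\bar Q\in L^\infty(0,T;H^2).\tag{1.5}$$
*For every $M\ge1$ there are constants $\delta_*,C>0$, depending only on $M$, $T$, the coefficients and the limit solution, with the following property. Let $\varepsilon,J>0$ and the initial data satisfy*
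$$E_2(0)\le M^2,\qquad\delta:=\sqrt\varepsilon+\delta_0\le\delta_* .$$

**(a)** *The system (1.1)–(1.2) has a unique strong solution on $[0,T]$, and*
$$\mathrm{Err}(T)\le C(\sqrt\varepsilon+\delta_0).$$
*For each integer $k\ge2$ we have $\sup E_k+\int_0^T\mathcal F_k\le C_kE_k(0)$, with $C_k$ independent of $\varepsilon$ and $J$.*

**(b)** *If moreover $E_4(0)\le M^2$, then*
$$\mathrm{Err}(T)\le C(\varepsilon+\nu+\delta_0),\qquad \nu=\|S(Q_0)\|_{H^2}+\sqrt{\varepsilon J}\,\|\Pi^\perp P_0\|_{H^2}.$$

**(c)** *Let $\bar J>0$. Put $I_{\rm kin}=\frac J2\|\Pi^\perp P\|^2$, $I_{\rm pot}=\varepsilon^{-1}\int f(Q)$ and $I=I_{\rm kin}+I_{\rm pot}$. Then for $t\le T$,*
$$\big|I(t)-e^{-\mu_1t/J}I(0)\big|+\Big|\int_0^t(I_{\rm kin}-I_{\rm pot})\Big|\le C\sqrt\varepsilon .$$

This improves the convergence theorem of [LWZ] in the following ways.

- **No relation between ε and J is needed.** The pair $(\varepsilon,J)$ may approach $(0,\bar J)$ along any path.
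- **No preparation is needed.** Along such a path, and among data with bounded $E_2$, the condition $\delta_0\to0$ is necessary and sufficient for $\mathrm{Err}(T)\to0$. For $\bar J=0$ it does not restrict $P_0$, which may have size $J^{-1/2}$. For $\bar J>0$ it restricts $P_0$ only through $[Q_0,P_0]$.
- **$H^{20}$ is replaced by $H^3$,** and the assumption on the viscosities is weaker.
- **A new regime is covered.** By (c), oscillations with energy of order one persist on all of $[0,T]$. Such solutions have no Hilbert expansion.

The data of [LWZ] satisfy the hypotheses of (a), with $\delta_0+\nu+I(0)=O(\varepsilon)$. If both models start from the same smooth data, (b) gives $\mathrm{Err}(T)\le C(\varepsilon+|J-\bar J|)$. Section 8 shows that the rates $\sqrt\varepsilon$, $\sqrt J$ and $\varepsilon$ are sharp. We do not construct the higher correctors that [LWZ] obtain for their prepared data.

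**Method.** We differentiate the equations with a connection that commutes with the singular operator, so that the singular terms cancel at every order (§3). A change of unknowns then removes the fast oscillation and the initial layer, including their contribution to the viscous stress (§5). An ODE estimate along particle paths controls the sup norms, which convergence alone does not control (§6).

Several ingredients have precedents. The variable $S/\sqrt\varepsilon$ and a rotating frame appear in [FHM], and initial layers in [LM]. Eliminating a penalization through angular momentum goes back to Shatah [Sh]. The splitting into slow and fast motion and the virial argument are classical for strongly constrained systems [RU, Bo]; see [SZ] for wave equations.

## 2. Preliminaries

Write $\pi(Q)=s(N-\frac13\mathrm{Id})$, where $N=N(Q)$ is a rank-one orthogonal projection. The map $\operatorname{ad}_N=[N,\cdot]$ is self-adjoint on matrices and satisfies $\operatorname{ad}_N^3=\operatorname{ad}_N$. Moreover
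$$\Pi X=[N,[N,X]]=s^{-2}[\pi(Q),[\pi(Q),X]].\tag{2.1}$$
The normal space consists of the elements of $\mathbb S$ that commute with $N$. Hence $S$, $Q$ and $f'(Q)$ are normal.

The Hessian $\mathcal H=f''(\pi(Q))$ is
$$\mathcal HX=bs\big(X-NX-XN+\tfrac23(X:N)\mathrm{Id}\big)+2cs^2(X:N)(N-\tfrac13\mathrm{Id}).\tag{2.2}$$
It vanishes on the tangent space. On the normal space it has the positive eigenvalues $bs$, $bs$ and $\frac s3(4cs-b)$. We write $\mathcal H^{-1}$ for its inverse on the normal space, extended by zero.

Choose $r_0$ so small that π is smooth near $\mathcal U$, that (H) holds on $\mathcal U$, and that $f(Q)\simeq f'(Q):S\simeq|S|^2$ on $\mathcal U$. For divergence-free $u$, the symmetric part of $\nabla u$ has squared norm $\frac12\|\nabla u\|^2$. So there is $c_0>0$ such that, for every $\mathcal U$-valued field $Q$,
$$\langle\Sigma_Q(\nabla u,X),\nabla u\rangle+\langle\Gamma_Q(\nabla u,X),X\rangle\ge c_0(\|\nabla u\|^2+\|X\|^2).\tag{2.3}$$

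Put $z=S/\sqrt\varepsilon$. The derivative of the map $S$ at $\pi(Q)$ is $\Pi^\perp$. Taylor's formula on the segment from $\pi(Q)$ to $Q$ therefore gives
$$\dot z=\varepsilon^{-1/2}\Pi^\perp P+\Phi_1(z,P),\qquad\varepsilon^{-1}f'(Q)=\varepsilon^{-1/2}\mathcal Hz+\Phi_2(z,z).\tag{2.4}$$
Here and below, the $\Phi_i$ are bilinear maps that depend smoothly on $Q\in\mathcal U$ and do not depend on $\varepsilon$ or $J$.

Define
$$\mathcal D_iX=\partial_iX-[A_i,X],\qquad A_i=[\partial_iN,N],\qquad\mathcal D^\alpha=\mathcal D_1^{\alpha_1}\mathcal D_2^{\alpha_2}\mathcal D_3^{\alpha_3}.$$
Since $A_i$ is skew, $\mathcal D_i$ preserves $\mathbb S$-valued fields. It obeys the Leibniz rule for both matrix products and inner products. Also $\mathcal D_i\mathrm{Id}=0$ and $\mathcal D_iN=\partial_iN-\Pi\partial_iN=0$. By (2.1) and (2.2),
$$\mathcal D^\alpha\ \text{commutes with }\Pi,\ \Pi^\perp\text{ and }\mathcal H.\tag{2.5}$$

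Finally, $\mathcal B$ is symmetric with constant coefficients and $\operatorname{div}v=0$. Hence
$$\tfrac12\tfrac d{dt}\mathcal B(\nabla U,\nabla U)=\mathcal B(\nabla U,d_t\nabla U)=\mathcal B(\nabla U,\nabla\dot U)+O(\|\nabla v\|_\infty\|\nabla U\|^2).\tag{2.6}$$

We call data or solutions *smooth* if $v,P,\nabla Q,S$ belong to every $H^j$, continuously in time in the case of solutions.

## 3. An energy estimate uniform in ε and J

Put $W=\nabla Q$, $Y=(\nabla v,P)$ and $h=1+\|\nabla v\|_\infty+\|P\|_\infty$.

**Proposition 2.** *Suppose that a smooth solution with $Q\in\mathcal U$ satisfies*
$$\sup_{[0,T']}\big(\|W\|_\infty+\|z\|_\infty+\sqrt J\|P\|_\infty\big)+\|h\|_{L^2(0,T')}\le B.\tag{3.1}$$
*Then for each $k\ge2$,*
$$\sup_{[0,T']}E_k+\int_0^{T'}\mathcal F_k\le K(k,B)\,E_k(0),$$
*where $K(k,B)\ge1$ is independent of $\varepsilon$ and $J$.*

*Proof.* Constants may depend on $k$ and $B$. Write $E=E_k$ and $\mathcal F=\mathcal F_k$.

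**Step 1: products and commutators.** Let $O_l(X)$ denote a finite sum of multilinear expressions
$$\Phi(Q)[\partial^{\gamma_1}W,\dots,\partial^{\gamma_r}W,\partial^\gamma X],\qquad r\ge0,$$
with Φ smooth and at most $l$ derivatives in total. Define $O_l(X,X')$ in the same way, with one factor of $X$ and one of $X'$.

We use the Gagliardo–Nirenberg–Moser inequality [T, Ch. 13, §3]:
$$\Big\|\prod_i\partial^{\gamma_i}u_i\Big\|\le C\sum_i\|u_i\|_{H^l}\prod_{j\ne i}\|u_j\|_\infty\qquad\text{if }\sum_i|\gamma_i|\le l.$$
It gives
$$\begin{aligned}\|O_l(X)\|&\le C\big(\|X\|_{H^l}+\|X\|_\infty\|W\|_{H^l}\big),\\ \|O_l(X,X')\|&\le C\big(\|X\|_{H^l}\|X'\|_\infty+\|X\|_\infty\|X'\|_{H^l}+\|X\|_\infty\|X'\|_\infty\|W\|_{H^l}\big).\end{aligned}\tag{3.2}$$

For $|\alpha|=l$, with the convention $O_{-1}=0$, we have
$$\mathcal D^\alpha X=\partial^\alpha X+O_{l-1}(X),\qquad d_t\partial^\alpha W=\nabla\partial^\alpha P+O_l(\nabla v),\qquad[d_t,\mathcal D^\alpha]X=O_l(Y,X).\tag{3.3}$$
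The first identity follows by induction, because $A_i$ is linear in $W$. The second follows by differentiating $\dot Q=P$. For the third, apply $d_t$ to the first identity. Then use the second, together with $d_t\Phi(Q)=\Phi'(Q)P$ and $[d_t,\partial^\gamma]X=O_{|\gamma|}(\nabla v,X)$.

By (3.2), the first identity in (3.3) and induction on the order,
$$\sum_{|\alpha|\le k}\|\mathcal D^\alpha X\|+\|X\|_\infty\|W\|_{H^k}\simeq\|X\|_{H^k}+\|X\|_\infty\|W\|_{H^k}.\tag{3.4}$$
For $|\alpha|\le k$ put $P_\alpha=\mathcal D^\alpha P$, $z_\alpha=\mathcal D^\alpha z$, $v_\alpha=\partial^\alpha v$ and $W_\alpha=\partial^\alpha W$. Define
$$\mathcal E_\alpha=\tfrac12\big(\|v_\alpha\|^2+J\|P_\alpha\|^2+\mathcal B(W_\alpha,W_\alpha)+\langle\mathcal Hz_\alpha,z_\alpha\rangle\big).$$
By (2.5), $z_\alpha$ is normal. Hence (3.1) and (3.4) give
$$\sum_\alpha\mathcal E_\alpha\simeq E,\qquad\mathcal F\le C\sum_\alpha\big(\|\nabla v_\alpha\|^2+\|P_\alpha\|^2\big)+Ch^2E.\tag{3.5}$$

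Say that a field has *type I* if its L² norm is at most $Ch\sqrt E$. Say that it has *type II* if its L² norm is at most $C(\sqrt{\mathcal F}+h\sqrt E)$. By (3.2):

- $v_\alpha$, $\sqrt JP_\alpha$, $z_\alpha$, $O_k(W)$ and $O_k(z,z)$ have type I.
- $O_k(Y)$, $O_k(Y,z)$ and $O_k(Y,\sqrt JP)$ have type II. This includes $P_\alpha$ and $\nabla v_\alpha$.

We write ≡ for equality up to inner products of a field of type I with a field of type II.

**Step 2: the energy identity.** Apply $\mathcal D^\alpha$ to (1.1) and pair with $P_\alpha$. Apply $\partial^\alpha$ to (1.2) and pair with $v_\alpha$. We treat the resulting terms in turn.

*Inertia.* By (3.3),
$$J\langle\mathcal D^\alpha\dot P,P_\alpha\rangle=\tfrac J2\tfrac d{dt}\|P_\alpha\|^2+\langle O_k(Y,\sqrt JP),\sqrt JP_\alpha\rangle\equiv\tfrac J2\tfrac d{dt}\|P_\alpha\|^2.$$

*The singular term.* By (2.4), (2.5) and (3.3),
$$\begin{aligned}\varepsilon^{-1}\langle\mathcal D^\alpha f'(Q),P_\alpha\rangle&=\langle\mathcal Hz_\alpha,\mathcal D^\alpha(\varepsilon^{-1/2}\Pi^\perp P)\rangle+\langle O_k(z,z),P_\alpha\rangle\\&\equiv\langle\mathcal Hz_\alpha,\mathcal D^\alpha(\dot z-\Phi_1(z,P))\rangle\\&=\langle\mathcal Hz_\alpha,d_tz_\alpha+O_k(Y,z)\rangle\equiv\tfrac12\tfrac d{dt}\langle\mathcal Hz_\alpha,z_\alpha\rangle.\end{aligned}$$
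The last step uses $|\dot{\mathcal H}|\le C|P|\le Ch$. No negative power of ε remains.

*Elasticity.* We have $\mathcal D^\alpha\mathcal LQ=\mathcal L\partial^\alpha Q+O_k(W)$ and $\nabla P_\alpha=d_tW_\alpha+O_k(Y)$. Hence
$$\langle\mathcal D^\alpha\mathcal LQ,P_\alpha\rangle\equiv\mathcal B(W_\alpha,\nabla P_\alpha)\equiv\tfrac12\tfrac d{dt}\mathcal B(W_\alpha,W_\alpha).$$

*Distortion stress and convection.* We have $\partial^\alpha\sigma(W)=O_k(W)$ and $\|[\partial^\alpha,v\cdot\nabla]v\|\le Ch\sqrt E$. Both contributions are therefore ≡ 0.

*Viscosity.* We have
$$\mathcal D^\alpha\big(\Gamma_Q(Y)\big)=\Gamma_Q(\nabla v_\alpha,P_\alpha)+O_{|\alpha|-1}(Y),\qquad\partial^\alpha\big(\Sigma_Q(Y)\big)=\Sigma_Q(\nabla v_\alpha,P_\alpha)+O_{|\alpha|-1}(Y).$$
The principal terms are coercive by (2.3). The remainders vanish if $\alpha=0$. Otherwise their norm is at most $C(\|P\|_{H^{k-1}}+h\sqrt E)$.

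Adding these contributions gives
$$\mathcal E_\alpha'+c_0\big(\|\nabla v_\alpha\|^2+\|P_\alpha\|^2\big)\le C\big(h\sqrt E+\mathbf 1_{\alpha\ne0}\|P\|_{H^{k-1}}\big)\big(\sqrt{\mathcal F}+h\sqrt E\big).\tag{3.6}$$

**Step 3: closing the estimate.** Sum (3.6) over α. Use (3.5), Young's inequality, and $\|P\|_{H^{k-1}}\le\eta\|P\|_{H^k}+C_\eta\|P\|$ with η small. For some $c_1>0$ we obtain
$$\Big(\sum_\alpha\mathcal E_\alpha\Big)'+c_1\mathcal F\le Ch^2E+C_1\|P\|^2 .$$
Add $C_1/c_0$ times the case $\alpha=0$ of (3.6), and use Young's inequality again. The functional $\mathcal E=\sum_\alpha\mathcal E_\alpha+(C_1/c_0)\mathcal E_0\simeq E$ then satisfies
$$\mathcal E'+\tfrac{c_1}2\mathcal F\le Ch^2\mathcal E .$$
Gronwall's inequality completes the proof. ∎

## 4. Local theory and reduction to smooth data

The following facts for fixed parameters are standard. We include the argument because our setting allows anisotropic elasticity and $Q$ does not decay at infinity.

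**Lemma 3.** *Fix $\varepsilon,J>0$.*

(i) *Smooth data with $\|S(Q_0)\|_\infty<r_0$ generate a local smooth solution. It extends past any finite time up to which $\|S\|_\infty\le r_0/2$ and (3.1) holds for some $B$.*

(ii) *Among strong solutions with a common bound on $\sup E_2+\int\mathcal F_2$, the solution $(Q,P,v)$ depends Lipschitz continuously on its data in $H^1\times L^2\times L^2$, uniformly in time. In particular, strong solutions are unique.*

*Proof.* (i) Use the unknowns $(\tilde Q,P,v)$ with $\tilde Q=Q-Q_0$. Apply the sharp Fourier cut-off to $|\xi|\le n$ to the data and to the right sides of the three evolution equations. This gives an ODE in L².

Repeat Step 2 above with $\partial^\alpha$ in place of $\mathcal D^\alpha$. The cut-off drops out of the pairings. Treat $\mathcal LQ_0$, $v\cdot\nabla Q_0$ and $\varepsilon^{-1}f'(Q)$ as sources, using
$$\|f'(Q)\|_{H^j}\le C(1+\|\tilde Q\|_{H^j}),\qquad\|v\cdot\nabla Q_0\|_{H^{j+1}}\le C\|v\|_{H^{j+1}}.$$
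As long as $Q\in\mathcal U$, the quantity
$$\mathcal Y_j=1+\|\tilde Q\|^2+\sum_{|\alpha|\le j}\big(\|\partial^\alpha v\|^2+J\|\partial^\alpha P\|^2+\mathcal B(\nabla\partial^\alpha\tilde Q,\nabla\partial^\alpha\tilde Q)\big)$$
satisfies $\mathcal Y_j'\le Ch^2\mathcal Y_j$. Here $C$ depends on $j,\varepsilon,J,Q_0$ and $\|\nabla Q\|_\infty+\|P\|_\infty$, but not on $n$.

Now $\mathcal Y_3$ controls $h$, $\|\nabla Q\|_\infty$ and $\|\partial_tQ\|_\infty$. So the approximations stay in $\mathcal U$ for a time independent of $n$, and every $\mathcal Y_j$ is bounded during that time. Local compactness gives a smooth solution. The same differential inequality gives the continuation criterion.

(ii) Let $(Q^\#,P^\#,v^\#)$ be the difference of solutions 1 and 2, and let dots refer to $v_1$. Then
$$\dot Q^\#=P^\#-v^\#\cdot\nabla Q_2,\qquad\partial_tv^\#=\mathbb P\operatorname{div}\big(\Sigma_{Q_1}(\nabla v^\#,P^\#)+r\big),$$
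$$J\dot P^\#+\Gamma_{Q_1}(\nabla v^\#,P^\#)+\mathcal LQ^\#=\tilde r-Jv^\#\cdot\nabla P_2 .$$
Sobolev's inequality gives
$$\|r\|+\|\tilde r\|\le C(\|Q^\#\|_{H^1}+\|v^\#\|),\qquad\|v^\#\cdot\nabla P_2\|+\|v^\#\cdot\nabla Q_2\|_{H^1}\le C\|v^\#\|_{H^1}.$$
Pair the three equations with $Q^\#$, $v^\#$ and $P^\#$, and use (2.3) and (2.6). Gronwall's inequality applies with the integrable coefficient $C(1+\|\nabla v_1\|_\infty)$. ∎

**It suffices to prove Theorem 1 for smooth data.** Indeed, fix ε and J and mollify the data. If $E_k(0)<\infty$, the mollification errors tend to zero in $H^{k+1}\times H^k\times H^k$. Hence $E_k(0)$, $\delta_0$, ν and $I(0)$ converge.

Apply the smooth case with $2M$ in place of $M$, and halve $\delta_*$. By Lemma 3(ii), the solutions are Cauchy in $H^1\times L^2\times L^2$, uniformly in time. Their limit is a strong solution. It inherits all the estimates by this convergence and weak lower semicontinuity.

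From now on the data are smooth.

## 5. Stability of the slow variables

By (1.5), we have $\bar P,\bar m,\bar F\in L^\infty H^2$ and $\partial_t\bar v\in L^\infty H^1$. Also $\bar d_t\bar m\in L^\infty L^2$. For $\bar J>0$ this follows directly from (1.4). For $\bar J=0$ it follows by differentiating $\mu_1\bar m=[\bar Q,\bar F]$.

**Proposition 4.** *Suppose that $\delta\le1$ and $T'\le T$. Suppose that a smooth solution with $Q\in\mathcal U$ satisfies*
$$\sup_{[0,T']}E_2+\int_0^{T'}\mathcal F_2\le R^2.\tag{5.1}$$
*Then*
$$\mathrm{Err}(T')\le C_R\,d,\qquad\text{where } d=\delta_0+\sup_{[0,T']}\|S\|_{H^2},$$
*and $C_R$ is independent of $\varepsilon$, $J$ and $T'$.*

*Proof.* Constants may depend on $R$. Note that $J\le\bar J+1$. We use the product rules $H^2\cdot H^j\subset H^j$ for $j\le2$ and $H^1\cdot H^1\subset L^2$.

**Step 1: corrected unknowns.** Let $\chi=0$ if $\|m(0)-\bar m(0)\|\le1$, and let $\chi=1$ otherwise. Define the initial layer
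$$\Lambda(t)=-\chi\frac J{\mu_1}e^{-\mu_1t/J}P_0 .$$
Since $\chi\sqrt J\le\delta_0$ and $\sqrt J\|P_0\|_{H^2}\le R$, we have
$$J\partial_t\Lambda=-\mu_1\Lambda,\qquad\|\Lambda\|_{H^2}\le Cd,\qquad\|\partial_t\Lambda\|_{L^2H^2}\le C.$$
Put
$$\hat P=P-\partial_t\Lambda,\qquad\hat m=[Q,\hat P],\qquad Z=S+s^{-2}[Q,[Q,\Lambda]].$$
The corrected errors are
$$U=Q-\bar Q-Z,\qquad u=v-\bar v-\mathbb P\operatorname{div}\big(\tfrac{\mu_2}2Z+\mu_1[Q,\Lambda]\big),\qquad y=\hat m-\bar m.$$
Also let $p=s^{-2}[\bar Q,y]\in\mathbb S$. The corrections are small:
$$\|Z\|_{H^2}+\|v-\bar v-u\|_{H^1}\le Cd.\tag{5.2}$$

Define
$$\mathcal R=\|u\|^2+s^{-2}J\|y\|^2+\|U\|^2+\mathcal B(\nabla U,\nabla U),\qquad\varrho=\sqrt{\mathcal R}+d,$$
$$g=1+\sqrt{\mathcal F_2}+\|\partial_t\Lambda\|_{H^2}.$$
Then
$$\int_0^{T'}g^2\le C,\qquad\|Q-\bar Q\|_{H^1}+\|v-\bar v\|\le C\varrho,\qquad\|(\partial_tQ,\hat P,\hat m)\|_{H^2}\le Cg.$$
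If $\chi=0$ then $y(0)=m(0)-\bar m(0)$. If $\chi=1$ then $y(0)=-\bar m(0)$. In both cases $\mathcal R(0)\le Cd^2$.

Write $X\approx X'$ if $\|X-X'\|\le Cg\varrho$. Write $X\approx_1X'$ if the same bound holds in $H^1$.

**Step 2: kinematics.** By (2.1) and (2.4),
$$P=\Pi P+\Pi^\perp P=s^{-2}[Q,m]+\dot S+\Phi_3(S,P).$$
Substitute $m=\hat m+[Q,\partial_t\Lambda]$. The terms $\Phi_3(S,P)$, $v\cdot\nabla S$ and $[Q-\bar Q,\hat m]$ are all $\approx_10$. So are the products of Λ with $\partial_tQ$. Since $\bar P=s^{-2}[\bar Q,\bar m]$, we obtain
$$P-\bar P\approx_1p+\partial_tZ,\qquad m-\bar m\approx y+\partial_t[Q,\Lambda].\tag{5.3}$$

Next, $y=[\bar Q,\hat P-\bar P]+[Q-\bar Q,\hat P]$. The map $s^{-2}\operatorname{ad}_{\bar Q}^2$ fixes the first summand, and the second summand is $\approx0$. Hence
$$y\approx[\bar Q,p].\tag{5.4}$$

**Step 3: the error equations.** We have $\dot U=P-\bar P-(v-\bar v)\cdot\nabla\bar Q-\dot Z$. By (5.2) and (5.3),
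$$\dot U\approx_1p-u\cdot\nabla\bar Q.\tag{5.5}$$

From $J\hat m=Jm+\mu_1[Q,\Lambda]$, (1.3) and (1.4), we get
$$\begin{aligned}J\dot y+\mu_1y={}&[Q-\bar Q,F]+[\bar Q,F-\bar F]+\mu_1[P,\Lambda]+\mu_1[Q,v\cdot\nabla\Lambda]\\&-(J-\bar J)\bar d_t\bar m-J(v-\bar v)\cdot\nabla\bar m .\end{aligned}$$
Here $\|F\|_{H^1}\le C$. By (5.2), $F-\bar F\approx-\mathcal LU-\Gamma_{\bar Q}(\nabla u,0)$. Using (5.4), we obtain
$$J\dot y+[\bar Q,\Gamma_{\bar Q}(\nabla u,p)+\mathcal LU]\approx-Ju\cdot\nabla\bar m.\tag{5.6}$$

Finally, $\Sigma_Q(\nabla v,P)=\Sigma_Q(\nabla v,0)+\frac{\mu_2}2P+\mu_1m$. Subtract the two momentum equations and insert (5.3). The terms $\partial_tZ$ and $\partial_t[Q,\Lambda]$ are not small, but they are cancelled exactly by the correction in the definition of $u$. The differences of the distortion stresses and of the convective stresses are $\approx0$. Therefore
$$\partial_tu=\mathbb P\operatorname{div}\Xi,\qquad\Xi\approx\Sigma_{\bar Q}(\nabla u,p).\tag{5.7}$$

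**Step 4: the energy estimate.** Pair (5.6) with $s^{-2}y$, noting that $s^{-2}\langle[\bar Q,X],y\rangle=\langle X,p\rangle$. Pair (5.7) with $u$, and (5.5) with $U$. By (2.6) and (5.5),
$$\tfrac12\tfrac d{dt}\mathcal B(\nabla U,\nabla U)\le\langle\mathcal LU,p\rangle+C\varrho(g\varrho+\|\nabla u\|).$$
We also have
$$\|y\|\le C(\|p\|+g\varrho),\qquad J|\langle u\cdot\nabla\bar m,y\rangle|\le C\varrho\|\nabla u\|.$$
Add the four relations. The terms $\langle\mathcal LU,p\rangle$ cancel, and (2.3) gives
$$\tfrac12\mathcal R'+c_0(\|\nabla u\|^2+\|p\|^2)\le Cg\varrho\,(\|\nabla u\|+\|p\|+g\varrho).$$
By the inequalities of Young and Gronwall,
$$\sup\mathcal R+\int_0^{T'}\|\nabla u\|^2\le Cd^2.$$
The claim follows from (5.2) and the identity $Jm-\bar J\bar m=Jy-\mu_1[Q,\Lambda]+(J-\bar J)\bar m$. ∎

## 6. Proof of Theorem 1(a)

It remains to verify (3.1) with a constant independent of $R$. Since $z$ and $P-\bar P$ need not be small, we estimate $z$ and $P$ along particle paths.

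**Lemma 5.** *Let $Q(t)\in\mathcal U$ solve the ODE $J\dot P+\mu_1P+\varepsilon^{-1}f'(Q)=F(t)$, where $P=\dot Q$. Put $\mathsf e=\frac J2|P|^2+\varepsilon^{-1}f(Q)$. Then*
$$\mathsf e(t)\le \mathsf e(0)+C\int_0^t|F|^2,\qquad|P(t)|^2\le\kappa(t)\,\mathsf e(0)+(\kappa*|F|^2)(t).$$
*Here $*$ is convolution on $[0,t]$. The kernel $\kappa\ge0$ depends only on $\varepsilon$, $J$ and the coefficients, and $\|\kappa\|_{L^1(0,\infty)}\le C$. The constant $C$ is independent of ε and J.*

*Proof.* The identity $\dot{\mathsf e}=-\mu_1|P|^2+F:P$ gives the first bound.

Let $\tau=J+\varepsilon$. Since $|\dot S|\le C|P|$ and $f'(Q):S\simeq f(Q)\simeq|S|^2$, there is $c_2>0$ such that
$$\tfrac d{dt}(JP:S)=JP:\dot S+\big(F-\mu_1P-\varepsilon^{-1}f'(Q)\big):S\le C\tau(|P|^2+|F|^2)-c_2\varepsilon^{-1}f(Q).$$
Also $J|P:S|\le C\sqrt{J\varepsilon}\,\mathsf e\le C\tau \mathsf e$.

For a small fixed $\theta>0$, the function $\tilde{\mathsf e}=\mathsf e+\theta\tau^{-1}JP:S$ is therefore comparable to $\mathsf e$. Since $J\le\tau$, it satisfies
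$$\tfrac d{dt}\tilde{\mathsf e}+\gamma\tau^{-1}\tilde{\mathsf e}\le C|F|^2$$
for a fixed $\gamma\in(0,\mu_1]$. With $\kappa_r(t)=r^{-1}e^{-\gamma t/r}$, this gives
$$\mathsf e/\tau\le C\big(\kappa_\tau \mathsf e(0)+\kappa_\tau*|F|^2\big).$$

If $J\ge\varepsilon$, then $|P|^2\le4\mathsf e/\tau$.

If $J<\varepsilon$, then $|\varepsilon^{-1}f'(Q)|^2\le C\mathsf e/\tau$. The ODE gives $J\frac d{dt}|P|^2+\mu_1|P|^2\le C(|F|^2+\mathsf e/\tau)$, and so
$$|P|^2\le C\big(\kappa_J\mathsf e(0)+\kappa_J*(|F|^2+\mathsf e/\tau)\big).$$

In both cases we may take $\kappa=C(\kappa_\tau+\kappa_J+\kappa_J*\kappa_\tau)$. ∎

We also need an interpolation inequality. If $X\in H^2$ and $|X|\le\lambda+\rho$, with λ constant and $\rho\in L^2$, then
$$\|X\|_\infty\le\lambda+C\|\rho\|^{1/4}\|X\|_{H^2}^{3/4}.\tag{6.1}$$
To see this, average over a ball of radius $r$ and use $H^2\subset C^{0,1/2}$. This gives $|X(x)|\le\lambda+Cr^{-3/2}\|\rho\|+Cr^{1/2}\|X\|_{H^2}$. Now optimize in $r$.

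*Proof of (a).* Assume (5.1) on $[0,T']$, with $T'\le T$ and $\delta\le1$. In this proof $C$ is independent of $R$, while $C_R$ may depend on it.

Since $\|S\|_{H^2}\le R\sqrt\varepsilon$, Proposition 4 gives $\mathrm{Err}(T')\le C_R\delta$. Interpolating with (5.1) and (1.5), we find
$$\|\nabla(Q-\bar Q)\|_{L^\infty L^\infty}+\|\nabla(v-\bar v)\|_{L^2L^\infty}\le C_R\delta^{1/4},\qquad\|F-\bar F\|_{L^2L^2}\le C_R\delta^{1/2}.\tag{6.2}$$

Apply Lemma 5 along each particle path of $v$. We have $\mathsf e(0)\le CM^2$ pointwise and $|F|\le C+|F-\bar F|$. Since the flow preserves volume, it follows that
$$|z|+\sqrt J|P|\le C+\rho_1,\qquad|P|\le C(1+\kappa(t))^{1/2}+\rho_2,$$
where
$$\|\rho_1\|_{L^\infty L^2}+\|\rho_2\|_{L^2L^2}\le C\|F-\bar F\|_{L^2L^2}\le C_R\delta^{1/2}.$$
By (5.1), $z$ and $\sqrt JP$ are bounded by $R$ in $L^\infty H^2$, and $P$ is bounded by $R$ in $L^2H^2$. Apply (6.1), Hölder's inequality in time, and (6.2). The left side of (3.1) is then at most
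$$B_0+C_R\delta^{1/8},$$
where **$B_0$ is independent of $R$**, and also of ε, J and $T'$.

Now choose the constants in the following order. First set $B=B_0+1$. Then set $R^2=2K(2,B)M^2$. Finally choose $\delta_*\le1$ so small that $C_R\delta_*^{1/8}\le1$ and that $E_2\le R^2$ implies $\|S\|_\infty\le r_0/2$.

With these choices, (5.1) implies (3.1). Proposition 2 then improves $R^2$ to $R^2/2$ in (5.1). By continuity and Lemma 3(i), the solution exists on $[0,T]$ and satisfies (3.1) and (5.1) there. Propositions 2 and 4 give the stated estimates. ∎

## 7. Proof of Theorem 1(b) and (c)

Write $P^\top=\Pi P$ and $w=\Pi^\perp P$. Let $\Psi(X,X')$ be the derivative of $Q\mapsto\Pi$ in the direction $X$, applied to $X'$.

Since π is constant on normal fibres, $\dot\Pi=\Psi(P^\top,\cdot)$. Differentiating $\Pi^2=\Pi$ shows that $\Psi(X,\cdot)$ maps tangent vectors to normal vectors and normal vectors to tangent vectors. As $f'(Q)$ is normal, (1.3) splits into
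$$Jd_tP^\top+\mu_1P^\top=\Pi F+J\Psi(P^\top,P),\tag{7.1}$$
$$J\dot w+\mu_1w+\varepsilon^{-1}f'(Q)=G-J\Psi(P^\top,w),\qquad G:=\Pi^\perp F-J\Psi(P^\top,P^\top).\tag{7.2}$$
Here $G$ is normal and $\Psi(P^\top,w)$ is tangent.

Let $k\in\{2,4\}$, suppose $E_k(0)\le M^2$, and now put $g=1+\sqrt{\mathcal F_k}$. By (a), $E_k\le C$ and $\int_0^Tg^2\le C$. We claim that
$$\|G\|_{H^{k-2}}\le C,\qquad\|\dot G\|_{H^{k-2}}\le Cg^2.\tag{7.3}$$
The first bound follows from $\|F\|_{H^{k-1}}+J\|P\|_{H^k}^2\le C$.

For the second, $\dot Q=P$ and (1.2) give $\|\partial_tQ\|_{H^k}+\|\partial_tv\|_{H^{k-1}}\le Cg$. Hence $\|\dot F\|_{H^{k-2}}\le Cg$. Equation (7.1) gives $\|Jd_tP^\top\|_{H^{k-2}}\le Cg$. The product rule now proves (7.3).

*Proof of (b).* Take $k=4$ and define the normal field $\zeta=z-\sqrt\varepsilon\,\mathcal H^{-1}G$. By (2.4) and (7.2),
$$\begin{aligned}J\dot w+\mu_1w+\varepsilon^{-1/2}\mathcal H\zeta&=r_1:=-\Phi_2(z,z)-J\Psi(P^\top,w),\\ \dot\zeta-\varepsilon^{-1/2}w&=r_2:=\Phi_1(z,P)-\sqrt\varepsilon\,d_t(\mathcal H^{-1}G).\end{aligned}$$
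By (3.4),
$$V:=\sum_{|\alpha|\le2}\big(J\|\mathcal D^\alpha w\|^2+\langle\mathcal H\mathcal D^\alpha\zeta,\mathcal D^\alpha\zeta\rangle\big)\simeq J\|w\|_{H^2}^2+\|\zeta\|_{H^2}^2 .$$
From (7.3) and $E_2\le C$ we get
$$\|z\|_{H^2}+\|r_1\|_{H^2}\le C\sqrt{V+\varepsilon},\qquad\|r_2\|_{H^2}\le Cg^2\sqrt{V+\varepsilon}.$$

Apply $\mathcal D^\alpha$ to the two equations, and pair them with $\mathcal D^\alpha w$ and $\mathcal H\mathcal D^\alpha\zeta$ respectively. The singular terms cancel by (2.5). By (3.2) and (3.3), $\|[d_t,\mathcal D^\alpha]X\|\le Cg\|X\|_{H^2}$. So for some $c_3>0$,
$$V'+c_3\|w\|_{H^2}^2\le C\sqrt{V+\varepsilon}\,\|w\|_{H^2}+Cg^2(V+\varepsilon).$$
By the inequalities of Young and Gronwall,
$$V+\varepsilon\le C(V(0)+\varepsilon)\le C(\nu^2/\varepsilon+\varepsilon).$$
Thus $\|S\|_{H^2}=\sqrt\varepsilon\|z\|_{H^2}\le C(\nu+\varepsilon)$. Proposition 4 now gives (b). ∎

*Proof of (c).* Take $k=2$. We may assume $\delta_*\le\bar J/2$, so that $J\simeq1$. Note that $\Pi^\perp\dot S=w$, because $d_t\pi(Q)$ is tangent.

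Pair (7.2) with $w$. Using (7.3) and $\|S\|\le C\sqrt\varepsilon$, we get
$$I'+\frac{2\mu_1}JI_{\rm kin}=\langle G,\dot S\rangle=\frac d{dt}\langle G,S\rangle+O(\sqrt\varepsilon g^2).$$
Next pair (7.2) with $S$. Since $f'(Q):S=2f(Q)+O(|S|^3)$,
$$J\frac d{dt}\langle w,S\rangle=2(I_{\rm kin}-I_{\rm pot})+O(\sqrt\varepsilon).$$
As $\langle w,S\rangle=O(\sqrt\varepsilon)$, integrating this identity bounds the second term in (c).

Finally put $\tilde I=I+\frac{\mu_1}2\langle w,S\rangle-\langle G,S\rangle=I+O(\sqrt\varepsilon)$. The two identities give
$$\tilde I'+\frac{\mu_1}J\tilde I=O(\sqrt\varepsilon g^2).$$
Integrating this equation bounds the first term in (c). ∎

## 8. Sharpness of the rates

**The rate √ε.** Let $J=\bar J>0$ and take any limit solution satisfying (1.5). For a nonzero scalar function $\phi\in C_c^\infty$, take
$$Q_0=\bar Q(0),\qquad v_0=\bar v(0),\qquad P_0=\bar P(0)+\phi\,\bar Q(0).$$
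Then $\delta_0=0$, and $I(0)>0$ is independent of ε. By (c), on every interval $(t_1,t_2)\subset(0,T)$ the integrals of $I_{\rm pot}$ and $I_{\rm kin}$ tend to the same positive limit.

Since $|Q-\bar Q|\ge|S|$, it follows that
$$\|Q-\bar Q\|_{L^2(t_1,t_2;L^2)}\ge C^{-1}\sqrt\varepsilon$$
for small ε. So the rate in (a) is sharp, even away from $t=0$. Moreover $|w|\le|P-\bar P|+C|Q-\bar Q|$, so $P$ does not converge strongly to $\bar P$ in $L^2(t_1,t_2;L^2)$.

**The rate √J.** Let $\bar J=0$, $\bar v=0$ and $\bar Q\equiv Q_*\in\mathcal M$. Take $Q_0=Q_*$, $v_0=0$ and $P_0=J^{-1/2}\phi$, where $0\ne\phi\in C_c^\infty$ takes values in the tangent space at $Q_*$. Then $\delta_0\le J+\sqrt J$.

Since $\|F\|\le C$, equation (1.3) shows that along particle paths
$$m(t)=e^{-\mu_1t/J}J^{-1/2}[Q_*,\phi]+O_{L^2}(1).$$
Also $d_t[Q_*,Q]=m-[Q-Q_*,P]$, and by (a) the last term is $O_{L^2}(\delta J^{-1/2})$. Integrate over $0\le t\le J$. For some $c_4>0$,
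$$\|[Q_*,Q(J)]\|\ge c_4\sqrt J-CJ-C\delta\sqrt J .$$
Hence $\|Q(J)-Q_*\|\ge C^{-1}\sqrt J$ for all sufficiently small ε and J.

**The rate ε.** Suppose that $\mathrm{Err}(T)=o(\varepsilon)$ along a sequence with $(\varepsilon,J)\to(0,\bar J)$. Then $\varepsilon^{-1}f'(Q)\to0$ in $L^\infty L^2$. Also $P\rightharpoonup\bar P$ weakly and $v\to\bar v$ strongly in $L^2L^2$. Passing to the limit in the first equation of (1.3) gives
$$\bar J\,\bar d_t\bar P+\mu_1\bar P-\bar F=0 .$$
The left side is the force that constrains $\bar Q$ to $\mathcal M$. So the rate ε in (b) cannot be improved unless this force vanishes identically.
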